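\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\adv}{\operatorname{adv}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Maximum Acyclic Subgraph Problem with Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Weak predictions about an optimum solution are known to move Max Cut and Vertex Cover past their Unique Games thresholds, by margins that vanish with the advice parameter $\varepsilon$.
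We prove that for Maximum Acyclic Subgraph the margin does not vanish.

Suppose that each vertex independently reports its position in a fixed optimum ordering with probability $\varepsilon$, and a uniformly random position otherwise.
However small the constant $\varepsilon>0$ is, a randomized polynomial-time algorithm achieves, on all weighted digraphs, expected approximation ratio at least
\[
  \tfrac12+10^{-8}.
\]
Without advice, the ratio $1/2$ is optimal under the Unique Games Conjecture, by a theorem of Guruswami, H{\aa}stad, Manokaran, Raghavendra, and Charikar (2011).
More generally, for every fixed $\gamma>0$, if the optimum contains a fraction $1/2+\gamma$ of the weight, then we obtain an expected fraction
\[
  \tfrac12+2^{-O(1/\gamma^4)}.
\]
In both results, only the running time depends on $\varepsilon$.
We also show that the two Vertex Cover guarantees of Pedrosa and Silva (2026) need only pairwise independent predictions, which answers a question of theirs.
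\end{abstract}

\section{Introduction}

A basic question about \emph{learning-augmented} algorithms is how much of a hardness barrier remains once the input includes a faint hint about an optimum solution.
Cohen-Addad et al.~\cite{CdGLP24} and Ghoshal, Makarychev, and Makarychev~\cite{GMM25} formalized such hints as \emph{Partial Predictions} and \emph{Noisy Predictions}, whose strength is measured by a parameter $\varepsilon$.
The first paper exceeds the Goemans--Williamson ratio for Max Cut by a power of $\varepsilon$, and both papers find nearly optimal cuts in graphs of large degree.
For Vertex Cover, Pedrosa and Silva~\cite{PS26} go below $2$ by an amount of order $\log\log(1/\varepsilon)/\log(1/\varepsilon)$, as Aamand et al.~\cite{ACGSW25} had done with predictions attached to edges.
These algorithms spend the advice on vertices of large degree.
What remains is an instance whose degree grows with $1/\varepsilon$, so their margins on general graphs tend to zero with $\varepsilon$.

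We ask whether arbitrarily weak advice can instead move an approximation threshold by an absolute constant, and show that it can.
Our problem is Maximum Acyclic Subgraph, in which the vertices of a digraph must be ordered so that the forward arcs have maximum weight.
A random ordering gets half of the total weight.
Under the Unique Games Conjecture, for every $\eta>0$ it is NP-hard to get a fraction $1/2+\eta$, even when a fraction $1-\eta$ is attainable~\cite{GHMRC11}; a proof of the conjecture was recently announced~\cite{OpenAI26}.
When the optimum is $1/2+\gamma$, the algorithm of Charikar, Makarychev, and Makarychev~\cite{CMM07} gets $1/2+\Omega(\gamma/\log n)$.

For every fixed $\varepsilon>0$, and in either advice model, Theorems~\ref{thm:ratio} and~\ref{thm:gain} give
\[
  \text{expected ratio }\ \tfrac12+10^{-8}
  \qquad\text{and}\qquad
  \text{expected value }\ \tfrac12+2^{-O(1/\gamma^4)}\ \text{ when }\OPT\ge\tfrac12+\gamma.
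\]
Neither bound involves $\varepsilon$ or $n$.
Thus, under the Unique Games Conjecture and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, the best polynomial-time ratio is discontinuous at $\varepsilon=0$.
The closest earlier result on orderings is due to Bampis et al.~\cite{BEFPX25}, who solve the problem exactly when an independent noisy comparison is available for every \emph{pair} of vertices.
In our models, all but about an $\varepsilon$ fraction of the vertices come with no information.
Separately, Pedrosa and Silva ask whether their noisy guarantee survives with less than mutual independence.
Theorem~\ref{thm:vc} shows that pairwise independence suffices for both of their guarantees, with the same leading coefficients.

Our ordering algorithm replaces the distinction between large and small degrees by a spectral one.
Either a noticeable amount of weight lies inside parts of bounded size, which we solve exhaustively, or every quadratic form supported on the graph is dominated, up to a small error, by a form of small trace.
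Forms of small trace are insensitive to independent noise.
Weaker advice forces larger parts, but it does not reduce the weight inside them.
This alternative is modeled on the relation between threshold rank and small sets discovered by Arora, Barak, and Steurer~\cite{ABS15}; we prove a version for arbitrary weights.

Orderings present a further difficulty, since their labels range over $n$ positions and their value may be spread over many scales.
We maintain a distribution over positions for each vertex and divide it into a constant number of equally likely intervals.
If sampling from these distributions is much worse than the optimum, then a quadratic form on the intervals detects the gap, and the advice yields a step toward the optimum.
A preprocessing step restricts each vertex to a bounded list of positions, so that the number of steps does not grow with $n$.

\subsection{Models and notation}

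An instance is a loopless digraph on a set $V$ of $n$ vertices, with weights $w_{uv}\ge0$ that sum to $1$, where $w_{uv}=0$ for non-arcs.
For $z\in\R^V$, define its \emph{advantage} by
\[
  \adv_w(z):=\frac12\sum_{u,v}w_{uv}\operatorname{sgn}(z_v-z_u).
\]
We call $z$ an \emph{ordering} if its coordinates are distinct.
Its forward arcs then have weight $\val(z)=1/2+\adv_w(z)$, and $\OPT$ is the maximum of this value.
If $z$ has ties, then $\adv_w(z)$ is the expected advantage after breaking them uniformly at random.
Reversing an ordering negates its advantage.
The \emph{internal weight} of a partition of $V$ is the total weight of the arcs with both ends in one part.

Advice refers to an unknown fixed optimum $x^*\in\Sigma^V$.
For Maximum Acyclic Subgraph, $\Sigma=\{1,\ldots,n\}$ and $x_v^*$ is the position of $v$ in an optimum ordering.

\begin{definition}[Partial Predictions]
For each vertex $v$, the label $x_v^*$ is disclosed with probability $\varepsilon$, and nothing is disclosed otherwise.
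\end{definition}

\begin{definition}[Noisy Predictions]
For each vertex $v$, the input contains a label $\widetilde x_v$, which is a copy of $x_v^*$ with probability $\varepsilon$ and is drawn uniformly from $\Sigma$ otherwise.
The algorithm is not told which case occurred.
\end{definition}

For $\Sigma=\{\pm1\}$, these are the models used in~\cite{PS26}.
Filling in the missing labels at random turns partial predictions into noisy ones, so our ordering algorithms are stated for noisy predictions.
They know $\varepsilon$.
We treat convex minimization, matrix functions, and continuous sampling as exact; the slack in the final bounds absorbs the errors of finite precision.

\paragraph{Independence convention.}
Given $x^*$, the predictions of distinct vertices are mutually independent, except in Section~\ref{sec:vc}, where they are only pairwise independent.
Expectations range over the advice and over the algorithm's own coins, which are independent of the advice.

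\section{General Framework}
\label{sec:framework}

In this section and the next, the weights may sum to less than $1$.
Put
\[
  A_{uv}:=\frac{w_{uv}+w_{vu}}2,
  \qquad\text{and}\qquad
  \pi_v:=\sum_uA_{uv}.
\]
Then $\sum_v\pi_v\le1$.
Vertices with $\pi_v=0$ can be placed anywhere, so we set them aside.

A \emph{system} is a family of real square matrices $R_{uv}=R_{vu}^{\mathsf T}$, all of the same dimension and of operator norm at most $1$.
For a tuple $f=(f_v)_{v\in V}$ of vectors of that dimension, write
\[
  Q_R(f):=\sum_{u,v}A_{uv}\ip{f_u}{R_{uv}f_v}.
\]
For a positive semidefinite matrix $Z$ with blocks indexed by $V$, write $\|f\|_Z^2:=\ip f{Zf}$.

\subsection{Local vectors and small trace}

\begin{lemma}
\label{lem:structure}
Let $\delta,\kappa\in(0,1/2]$, with $1/\delta$ an integer.
There is an integer $s=s(\delta,\kappa)$ with the following property.
From $A$, one can compute in polynomial time nonnegative unit vectors $(\psi_v)_{v\in V}$ such that each coordinate is nonzero in at most $s$ of them.
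Put
\[
  r:=\sum_{u,v}A_{uv}\ip{\psi_u}{\psi_v}.
\]
For every system $R$, one can compute in polynomial time a positive semidefinite matrix $Z$ such that, for all $v$ and $f$,
\begin{align}
  \|Z_{vv}\|&\le\kappa\pi_v, \label{eq:diag}\\
  \|f\|_Z^2&\le\frac2\delta\sum_v\pi_v\|f_v\|^2, \label{eq:bounded}\\
  Q_R(f)&\le(r+5\delta)\max_v\|f_v\|^2+\|f\|_Z^2. \label{eq:dominate}
\end{align}
\end{lemma}

\begin{proof}
Set $\Theta:=2/(\delta\kappa)$, $\Lambda:=\Theta^{1/\delta}$, and $t:=\delta^{-1}\ln(2\Lambda/\kappa)\ge1$.
Give $v$ the level $\lfloor\log_\Theta\pi_v\rfloor$, and divide the vertices into \emph{groups} of $1/\delta$ consecutive levels.
Within a group, the numbers $\pi_v$ differ by a factor of at most $\Lambda$.
A pair from different groups is a \emph{boundary pair} if its levels differ by one, and is \emph{steep} otherwise.
Among the $1/\delta$ possible offsets of the groups, choose one for which the ordered boundary pairs have total $A$-mass at most $\delta$.

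\smallskip
\emph{The vectors.}
Fix a group $U$.
For $u,v\in U$, let $N_{uv}:=A_{uv}/\sqrt{\pi_u\pi_v}$.
We have $N\sqrt\pi\le\sqrt\pi$ entrywise, and hence $\|N\|\le1$.
Put $\tau:=2\kappa^{-1}\max_{v\in U}\pi_v$.
For $h\in\R^U$, write $H:=N-\operatorname{diag}(h)$ and $Y:=\exp(tH)$.
Jensen's inequality for the spectral measure of $H$ at $v$ gives
\begin{equation}
  Y_{vv}\ge\exp(-th_v),
  \qquad\text{and}\qquad
  (HY)_{vv}\ge t^{-1}Y_{vv}\ln Y_{vv}.
  \label{eq:jensen}
\end{equation}
Choose $h$ to minimize the convex function $(\tau/t)\operatorname{tr}Y+\sum_{v\in U}\pi_vh_v$, which is coercive by the first inequality.
Its gradient vanishes at the minimum, so
\[
  Y_{vv}=\frac{\pi_v}\tau\in\left[\frac\kappa{2\Lambda},\frac\kappa2\right].
\]
By \eqref{eq:jensen}, it follows that $h_v\ge0$ and $(HY)_{vv}\ge-\delta Y_{vv}$.

Let $\chi_v$ be row $v$ of $\exp(tH/2)$ multiplied by $\sqrt{\tau/\pi_v}$.
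It is a unit vector, and
\begin{equation}
  \sum_{u\in U}A_{uv}\ip{\chi_u}{\chi_v}
  =\tau(NY)_{vv}
  =\pi_vh_v+\tau(HY)_{vv}
  \ge\pi_v(h_v-\delta).
  \label{eq:potential}
\end{equation}
In particular, the minimization may be restricted to $[0,2]^U$.

Adding a large multiple of the identity to $H$ and $N$ and comparing power series shows that $0\le\exp(tH/2)\le\exp(tN/2)$ entrywise.
The last matrix has row and column sums at most $\sqrt\Lambda\exp(t/2)$, because $N\sqrt\pi\le\sqrt\pi$.
Hence the matrix with rows $\chi_v$ has row and column sums at most $\Gamma:=\Lambda\sqrt{2/\kappa}\exp(t/2)$.
Replace its entries smaller than $\delta/\Gamma$ by zero.
Each column keeps at most $s:=\lceil\Gamma^2/\delta\rceil$ nonzero entries, and each inner product of two rows decreases by at most $2\delta$.
Restore every row to unit length using a new private coordinate, and call the result $\psi_v$.
Different groups use disjoint coordinates.
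Summing \eqref{eq:potential} over all vertices gives
\begin{equation}
  \sum_{v\in V}\pi_vh_v\le r+3\delta.
  \label{eq:h-sum}
\end{equation}

\emph{Pairs within a group.}
Let $\widehat H$ be the block matrix on $U$ with off-diagonal blocks $N_{uv}R_{uv}$ and diagonal blocks $-h_vI$, and let $\widehat H_+$ be its positive part.
Since $\|N\|\le1$, $h\ge0$, and $t\ge1$, we have $\widehat H_+\preceq I$ and $\widehat H_+\preceq\exp(t\widehat H)$.
For large $c$, the norm of each block of $\widehat H+cI$ is at most the corresponding entry of $H+cI$.
Comparing power series again, we obtain $\|(\widehat H_+)_{vv}\|\le Y_{vv}\le\kappa/2$.
With $\bar f_v:=\sqrt{\pi_v}f_v$, the pairs within $U$ contribute to $Q_R(f)$ exactly
\[
  \sum_{v\in U}\pi_vh_v\|f_v\|^2+\ip{\bar f}{\widehat H\bar f}.
\]
Let $\|f\|_{Z'}^2$ be the sum of $\ip{\bar f}{\widehat H_+\bar f}$ over all groups.
By \eqref{eq:h-sum}, the groups together contribute at most $(r+3\delta)\max_v\|f_v\|^2+\|f\|_{Z'}^2$.
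Moreover, $\|Z'_{vv}\|\le\kappa\pi_v/2$ and $\|f\|_{Z'}^2\le\sum_v\pi_v\|f_v\|^2$.

\smallskip
\emph{Pairs between groups.}
Boundary pairs contribute at most $\delta\max_v\|f_v\|^2$.
Let $q_v$ be the sum of $A_{uv}R_{vu}f_u$ over the steep pairs $\{u,v\}$ with $\pi_u<\pi_v$.
Steep pairs contribute
\[
  2\sum_v\ip{f_v}{q_v}\le\delta\max_v\|f_v\|^2+\|f\|_{Z''}^2,
  \qquad\text{where}\qquad
  \|f\|_{Z''}^2:=\sum_v\frac{\|q_v\|^2}{\delta\pi_v}.
\]
Every pair in the sum defining $q_v$ satisfies $A_{uv}\le\pi_u\le\pi_v/\Theta$.
Therefore, $\|Z''_{uu}\|\le\sum_vA_{uv}/(\delta\Theta)=\kappa\pi_u/2$.
By Cauchy--Schwarz, $\|q_v\|^2\le\pi_v\sum_uA_{uv}\|f_u\|^2$, so $\|f\|_{Z''}^2\le\delta^{-1}\sum_u\pi_u\|f_u\|^2$.
The matrix $Z:=Z'+Z''$ has all three properties.
\end{proof}

\subsection{Small parts}

The number $r$ measures how much weight can be placed inside small parts.
The first direction below uses correlated sampling, as in Kleinberg and Tardos~\cite{KT02}.

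\begin{lemma}
\label{lem:parts}
In the setting of Lemma~\ref{lem:structure}, the following hold.
\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=2pt,topsep=2pt]
  \item One can sample in polynomial time a partition into parts of size at most $s$ whose expected internal weight is at least $r^2/4$.
  \item Every partition into parts of size at most $k$ has internal weight at most $r+5\delta+k\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), draw an independent standard exponential variable $E_i$ for each coordinate $i$.
Each vertex $v$ chooses the coordinate minimizing $E_i/\psi_v(i)^2$, and vertices with the same choice form a part.
Parts have size at most $s$.
Fix $u,v$, and write $\alpha_i:=\psi_u(i)^2$ and $\beta_i:=\psi_v(i)^2$.
If $\alpha_i,\beta_i>0$, then both vertices choose $i$ with probability
\[
  \Bigl(\sum_j\max\{\alpha_j/\alpha_i,\beta_j/\beta_i\}\Bigr)^{-1}\ge\tfrac12\min\{\alpha_i,\beta_i\}.
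\]
Cauchy--Schwarz gives $\ip{\psi_u}{\psi_v}^2\le2\sum_i\min\{\alpha_i,\beta_i\}$.
The expected internal weight is thus at least $\frac14\sum_{u,v}A_{uv}\ip{\psi_u}{\psi_v}^2\ge r^2/4$.

For (ii), take the one-dimensional system $R_{uv}=1$.
Give the parts independent fair signs, and let $f_v$ be the sign of the part containing $v$.
Then $\E[Q_R(f)]$ is the internal weight.
Since $Z$ is positive semidefinite, $\E\|f\|_Z^2\le k\sum_vZ_{vv}\le k\kappa$.
Now apply \eqref{eq:dominate}.
\end{proof}

\section{Learning an Ordering}
\label{sec:learning}

Here we use the advice to get close to the optimum when $r$ is small.
Fix an integer $m\ge3$ and set
\[
  \delta:=\frac1{16m^2},
  \qquad
  b:=\left\lceil\frac1{\varepsilon\delta^3}\right\rceil,
  \qquad\text{and}\qquad
  \Delta:=\frac b\delta.
\]
Let $\rho\ge2$ be the least integer with $2^{\rho-1}>(2b\rho+1)^2$, and define, in this order,
\[
  K:=1+(\Delta+1)^{2\rho}\Bigl(1+\frac\Delta\delta\Bigr),
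  \qquad
  T:=\frac{50K}{\delta^4},
  \qquad
  \nu:=\frac{\delta^2}T,
  \qquad
  \kappa:=\min\Bigl\{\nu\varepsilon^2,\frac\delta{2b\rho+1}\Bigr\}.
\]
These numbers, and $s=s(\delta,\kappa)$, depend only on $m$ and $\varepsilon$.
Throughout the section, we assume that Lemma~\ref{lem:structure} returns $r\le\delta$.
The ordering $x^*$ behind the advice need not be optimum for the present weights.

\subsection{Preprocessing}

We first give every vertex a list of at most $K$ positions.
Call a neighbor $u$ of $v$ \emph{heavy at $v$} if $A_{uv}\ge\pi_v/\Delta$, and \emph{light at $v$} otherwise.
At most $\Delta$ neighbors are heavy at any vertex.
Let $B_v$ be the set of vertices reachable from $v$ in at most $2\rho$ steps, where each step moves to a neighbor that is heavy at the current vertex.
Form a set $S_v$ by including each light neighbor $u$ of $v$ independently with probability $\Delta A_{uv}/\pi_v$.
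If $|S_v|>\Delta/\delta$, replace $S_v$ by the empty set.
By Markov's inequality, this happens with probability at most $\delta$.

Put each vertex in a batch $V_0$ independently with probability $\delta^2$, and define
\[
  L_v:=B_v\cup\bigcup_{u\in B_v}S_u,
  \qquad\text{and}\qquad
  D_v:=\{0\}\cup\{\widetilde x_u\mid u\in L_v\cap V_0\}.
\]
Then $|D_v|\le K$.
Let $\phi_v(a)$ be the largest element of $D_v$ that is at most $a$.
The algorithm knows the maps $\phi_v$.
For the analysis, define the \emph{rounded optimum} $x$ by $x_v:=\phi_v(x_v^*)$.

\begin{lemma}
\label{lem:lists}
The rounded optimum satisfies $\E[\adv_w(x)]\ge\adv_w(x^*)-24\delta$.
\end{lemma}

\begin{proof}
Call $u$ a \emph{landmark} if $u\in V_0$ and $\widetilde x_u=x_u^*$.
Vertices are landmarks independently, each with probability at least $\varepsilon\delta^2$, and $\exp(-\varepsilon\delta^2b)\le\delta$.
Below, ``between'' means strictly between in the ordering $x^*$.

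Give an adjacent pair $\{u,v\}$ the weight $2A_{uv}$, and name its ends so that $x_u^*<x_v^*$.
The pair is \emph{resolved} if $L_v$ contains a landmark between $u$ and $v$.
In that case $x_u\le x_u^*<x_v$, so its order is preserved.
Any other pair changes the advantage by at most its weight.
It suffices to bound the expected weight of unresolved pairs by $24\delta$.

Suppose first that one end is light at the other.
Put $(o,o'):=(v,u)$ if $u$ is light at $v$, and $(o,o'):=(u,v)$ otherwise.
In either case, $o'$ is light at $o$ and $o\in B_v$, so $S_o\subseteq L_v$.
Call the pair \emph{exceptional} if the sum of $A_{oa}$ over the light neighbors $a$ of $o$ between $o$ and $o'$ is less than $\delta\pi_o$.
On each side of a fixed $o$, the light neighbors $o'$ with this property have $A$-mass at most $\delta\pi_o+\pi_o/\Delta\le2\delta\pi_o$.
Exceptional pairs therefore have total weight at most $8\delta$.
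A pair that is not exceptional is unresolved with probability at most
\[
  \exp(-\varepsilon\delta^2\cdot\Delta\delta)+\delta\le2\delta,
\]
where the second term accounts for the possibility that $S_o$ was emptied.

Suppose now that each end is heavy at the other.
Call the pair \emph{short} if fewer than $b$ vertices of $B_v$ lie between its ends.
A pair that is not short is unresolved with probability at most $\delta$.
It remains to bound the weight of the graph $F$ of short pairs.

Let $U$ be a ball of radius $\rho$ in $F$.
Since $U\subseteq B_v$ for all $v\in U$, the ends of an edge of $F[U]$ have ranks within $U$ that differ by at most $b$.
Hence $|U|\le2b\rho+1$.
We now partition $F$ by ball growing~\cite{Awerbuch85}.
Take an end of a heaviest remaining edge, whose weight is $\omega$.
Let $W_j$ be the weight inside its ball of radius $j$ in the remaining graph.
Then $W_1\ge\omega$ and $W_\rho\le(2b\rho+1)^2\omega<2^{\rho-1}\omega$, so $W_{j+1}\le2W_j$ for some $1\le j<\rho$.
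Remove the ball of radius $j$ as a part.
This removes weight at most $W_{j+1}$, of which $W_j$ is internal.
Repeat until no edge remains, and leave the other vertices as singletons.

The parts have size at most $2b\rho+1$ and contain at least half of the weight of $F$.
By Lemma~\ref{lem:parts}(ii) and the choice of $\kappa$, the weight of $F$ is at most $2(r+6\delta)\le14\delta$.
The expected unresolved weight is therefore at most $8\delta+14\delta+2\delta$.
\end{proof}

\subsection{Equally likely intervals}
\label{subsec:intervals}

Suppose that each vertex $v$ has a distribution $p_v$ on $D_v$.
Draw $a_v\sim p_v$ and a uniform $\zeta_v\in[0,1)$, all independently, and put $z_v:=a_v+\zeta_v$.
Almost surely, $z$ is an ordering.
Partition $\R$ into intervals $I_{v,1}<\cdots<I_{v,m}$, each of which contains $z_v$ with probability $1/m$.
For $a\in D_v$, let $\Phi_v(a)\in\R^m$ be the probability vector with entries $\Prb[a+\zeta_v\in I_{v,i}]$.
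Define
\[
  \mu_v:=\sum_{a\in D_v}p_v(a)\Phi_v(a)=\Bigl(\frac1m,\ldots,\frac1m\Bigr),
  \qquad\text{and}\qquad
  y_v:=\Phi_v(x_v)-\mu_v.
\]
The \emph{error} $y$ is unknown to the algorithm and satisfies $\|y_v\|^2\le2$.

Let $M_{uv}(i,j)$ be $1$ if $I_{v,j}$ lies entirely before $I_{u,i}$, and $0$ otherwise.
For adjacent $u,v$, set
\[
  R_{uv}:=-\frac{w_{uv}M_{uv}+w_{vu}M_{vu}^{\mathsf T}}{2mA_{uv}},
\]
and set $R_{uv}:=0$ for other pairs.
This is a system, because $\|M_{uv}\|\le m$.
Let $Z$ be its matrix from Lemma~\ref{lem:structure}, and put $\ell_u:=2\sum_vA_{uv}R_{uv}\mu_v$.
Note that $\|\ell_u\|\le2\pi_u$.

\begin{lemma}
\label{lem:gap}
For every choice of the lists and of the distributions $p_v$,
\[
  \adv_w(x)-\E_z[\adv_w(z)]\le\frac2m+m\bigl(\ip\ell y+\|y\|_Z^2+12\delta\bigr).
\]
\end{lemma}

\begin{proof}
By construction, $-mQ_R(f)=\sum_{u,v}w_{uv}\ip{f_u}{M_{uv}f_v}$.
An arc $(u,v)$ whose ends fall in intervals with $M_{uv}(i,j)=1$ is certainly backward.
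Thus the ordering $x+\zeta$, whose expected advantage is $\adv_w(x)$, has expected backward weight at least $-mQ_R(\mu+y)$.

Conversely, a backward arc is counted by $M_{uv}$ unless the two intervals intersect.
At most $2m-1$ pairs $(I_{u,i},I_{v,j})$ intersect, and under $z$ each pair has probability $1/m^2$.
Thus $z$ has expected backward weight at most $-mQ_R(\mu)+2/m$.

The left-hand side of the lemma is the difference of these expected backward weights, so it is at most
\[
  \frac2m+m\bigl(Q_R(\mu+y)-Q_R(\mu)\bigr)=\frac2m+m\bigl(\ip\ell y+Q_R(y)\bigr).
\]
Finally, \eqref{eq:dominate} and $r\le\delta$ give $Q_R(y)\le12\delta+\|y\|_Z^2$.
\end{proof}

\subsection{Iterated updates}

Each iteration estimates the error from a new batch of predictions and then takes a projected gradient step.
Set $\theta:=\delta^3/(50K)$.

\begin{algorithm}
\label{alg:learn}
Given the weights and the noisy predictions:
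\begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=2.2em,itemsep=2pt,topsep=2pt]
  \item construct $V_0$, the lists $D_v$, and the maps $\phi_v$, and let $p_v$ be uniform on $D_v$;
  \item for $i=1,\ldots,T$ do
  \begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2em,itemsep=2pt,topsep=2pt]
    \item sample an ordering $z^{(i)}$ from the current distributions, and compute $\Phi$, $\mu$, $Z$, and $\ell$ as in Section~\ref{subsec:intervals};
    \item put each vertex outside $V_0\cup\cdots\cup V_{i-1}$ in $V_i$ independently with probability $\nu$;
    \item set $\widehat y_v:=0$ for $v\notin V_i$, and for $v\in V_i$ set
    \[
      \widehat y_v:=\frac1{\nu\varepsilon}\Bigl(\Phi_v(\phi_v(\widetilde x_v))-\frac{1-\varepsilon}n\sum_{a=1}^n\Phi_v(\phi_v(a))-\varepsilon\mu_v\Bigr);
    \]
    \item set $g:=\ell+2Z\widehat y$ and $G_v(a):=\ip{g_v}{\Phi_v(a)}/\pi_v$, and replace each $p_v$ by the Euclidean projection of $p_v+\theta G_v$ onto the set of distributions on $D_v$;
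  \end{enumerate}
  \item return the ordering $z^{(i)}$ of largest advantage.
\end{enumerate}
\end{algorithm}

The estimate $\widehat y$ is very noisy at each vertex, but it enters the update only through $Z$.
The next lemma shows that this removes the dependence on $\varepsilon$ and $\nu$.

\begin{lemma}
\label{lem:gradient}
In every iteration,
\[
  \E[\ip gy]\ge\E\bigl[\ip\ell y+\|y\|_Z^2\bigr]-8\delta,
  \qquad\text{and}\qquad
  \E\Bigl[\sum_v\frac{\|g_v\|^2}{\pi_v}\Bigr]\le\frac{100}{\delta^2}.
\]
\end{lemma}

\begin{proof}
Consider iteration $i$, and call the vertices of $V_0\cup\cdots\cup V_{i-1}$ \emph{used}.
Condition on all coins preceding step (b) and on the predictions of used vertices.
This fixes $x$, $\Phi$, $y$, $Z$, and $\ell$.
No other prediction has been read, so the other predictions remain independent with their original laws.
Consequently, the vectors $\widehat y_v$ are conditionally independent.
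Their conditional mean is $y-y'$, where $y'$ agrees with $y$ on used vertices and is zero elsewhere.

The conditional mean of $\ip gy$ is therefore
\[
  \ip\ell y+2\|y\|_Z^2-2\ip{y'}{Zy}\ge\ip\ell y+\|y\|_Z^2-\|y'\|_Z^2.
\]
A vertex is used with probability at most $\delta^2+T\nu=2\delta^2$.
By \eqref{eq:bounded}, $\E\|y'\|_Z^2\le(2/\delta)\cdot2\cdot2\delta^2=8\delta$, which proves the first bound.

The vector in parentheses in step (c) has norm at most $2$, so the conditional mean of $\|\widehat y_v\|^2$ is at most $4/(\nu\varepsilon^2)$.
By conditional independence, only the diagonal blocks of $Z$ contribute to the variance.
Using \eqref{eq:diag} and \eqref{eq:bounded}, we get
\[
  \E\|\widehat y\|_Z^2\le\E\|y-y'\|_Z^2+\frac{4\kappa}{\nu\varepsilon^2}\le\frac4\delta+4\le\frac6\delta.
\]
Let $\Pi$ be block diagonal with blocks $\pi_vI$.
Inequality \eqref{eq:bounded} says that $Z\preceq(2/\delta)\Pi$, and hence $Z\Pi^{-1}Z\preceq(2/\delta)Z$.
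Thus
\[
  \sum_v\frac{\|g_v\|^2}{\pi_v}\le2\sum_v\frac{\|\ell_v\|^2}{\pi_v}+\frac{16}\delta\|\widehat y\|_Z^2.
\]
The expectation of the right-hand side is at most $8+96/\delta^2\le100/\delta^2$.
\end{proof}

\subsection{Approximation guarantee}

\begin{theorem}
\label{thm:learn}
If $r\le\delta$, then the output $z$ of Algorithm~\ref{alg:learn} satisfies
\[
  \E[\adv_w(z)]\ge\adv_w(x^*)-\frac4m.
\]
\end{theorem}

\begin{proof}
We use the potential argument for online gradient descent~\cite{Zinkevich03}.
Let $\mathbf 1_{x_v}$ be the point mass at $x_v$, and put $\Psi:=\sum_v\pi_v\|p_v-\mathbf 1_{x_v}\|^2\in[0,2]$.
We have
\[
  \pi_v\ip{G_v}{\mathbf 1_{x_v}-p_v}=\ip{g_v}{y_v},
  \qquad\text{and}\qquad
  \|G_v\|^2\le K\|g_v\|^2/\pi_v^2.
\]
Projection does not increase the distance to $\mathbf 1_{x_v}$.
So the new potential minus the old one is at most
\[
  -2\theta\ip gy+\theta^2K\sum_v\frac{\|g_v\|^2}{\pi_v}.
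\]
Summing over the iterations and using Lemma~\ref{lem:gradient}, we find that the average of $\E[\ip gy]$ is at most $1/(\theta T)+50\theta K/\delta^2=2\delta$.
By the same lemma, the average of $\E[\ip\ell y+\|y\|_Z^2]$ is at most $10\delta$.
Lemmas~\ref{lem:lists} and~\ref{lem:gap} now give
\[
  \adv_w(x^*)-\frac1T\sum_{i=1}^T\E[\adv_w(z^{(i)})]\le24\delta+\frac2m+22m\delta<\frac4m,
\]
because $\delta=1/(16m^2)$ and $m\ge3$.
The best of the orderings is at least as good as their average.
\end{proof}

For example, in a simple unweighted digraph with more than $4sn/\delta^2$ arcs, parts of size at most $s$ contain less than a $\delta^2/4$ fraction of the arcs.
Lemma~\ref{lem:parts}(i) then forces $r\le\delta$.
This gives an analogue for orderings of the large-degree results in~\cite{CdGLP24,GMM25}.

\section{Arbitrary Digraphs}

We return to weights $w$ of total $1$ and keep the parameters of Section~\ref{sec:learning}.

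\subsection{Iterated removal of small parts}

While $r>\delta$, we solve a collection of small parts and remove the arcs inside them.
Set $J:=8/\delta^2$.

\begin{algorithm}
\label{alg:main}
Given $w$, the noisy predictions, and an integer $m\ge3$:
\begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=2.2em,itemsep=2pt,topsep=2pt]
  \item set $w_1:=w$;
  \item for $j=1,\ldots,J$ do
  \begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2em,itemsep=2pt,topsep=2pt]
    \item apply Lemma~\ref{lem:structure} to $w_j$; if $r\le\delta$, record the output of Algorithm~\ref{alg:learn} on $w_j$ and leave the loop;
    \item sample a partition by Lemma~\ref{lem:parts}(i), and order each part optimally for $w_j$ by exhaustive search;
    \item concatenate the ordered parts in a fixed sequence or in the opposite sequence, whichever gives the arcs between parts nonnegative advantage under $w_j$, and record the result $z_j$;
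    \item obtain $w_{j+1}$ from $w_j$ by deleting the arcs inside the parts;
  \end{enumerate}
  \item among the recorded orderings and their reversals, return the one, $\widehat z$, that is best for $w$.
\end{enumerate}
\end{algorithm}

The running time is a function of $m$ and $\varepsilon$ times a fixed polynomial in the input length.
The output always has nonnegative advantage.
The advice is read only in the call to Algorithm~\ref{alg:learn}, so it is independent of the weights passed to that call.

\subsection{Approximation guarantee}

\begin{theorem}
\label{thm:ratio}
Fix any $\varepsilon>0$.
With partial or noisy predictions, Algorithm~\ref{alg:main} with $m=10$ runs in polynomial time and, on every weighted digraph, satisfies
\[
  \E[\val(\widehat z)]\ge\Bigl(\frac12+10^{-8}\Bigr)\cdot\OPT.
\]
\end{theorem}

\begin{proof}
Write $\OPT=1-\eta$.
Since $\val(\widehat z)\ge1/2\ge(1/2+\eta/2)\OPT$, we may assume $\eta\le3\cdot10^{-8}$.

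Consider the first iteration, where $\delta=1/1600$.
If $r\le\delta$, then Theorem~\ref{thm:learn} gives expected value at least $0.6-\eta$.
Otherwise, let $W$ be the internal weight of the sampled partition.
The ordering $x^*$ has advantage at least $W/2-\eta$ on the internal arcs, so $\adv_w(z_1)\ge W/2-\eta$.
By Lemma~\ref{lem:parts}(i),
\[
  \E[\adv_w(z_1)]\ge\frac{\delta^2}8-\eta>1.8\cdot10^{-8}.
\]
Both cases prove the theorem, since $\OPT\le1$.
\end{proof}

When the optimum is far from $1$, the first partition may offer no advantage.
Moreover, an advantage found later may be cancelled by arcs deleted earlier.
Such cancellation is limited by the advantage that the earlier partitions offered.

\begin{theorem}
\label{thm:gain}
Fix any $\varepsilon>0$ and $\gamma\in(0,1/2]$.
With partial or noisy predictions, Algorithm~\ref{alg:main} with $m=\lceil8/\gamma\rceil$ runs in polynomial time and, whenever $\OPT\ge1/2+\gamma$, satisfies
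\[
  \E[\val(\widehat z)]\ge\frac12+\gamma\cdot2^{-J-4}\ge\frac12+2^{-O(1/\gamma^4)}.
\]
The implied constant is absolute.
\end{theorem}

\begin{proof}
Each execution of step (d) deletes weight at least $\delta^2/4$ in expectation, conditional on the earlier iterations.
The total weight is $1$, so the expected number of executions is at most $4/\delta^2=J/2$.
Hence Algorithm~\ref{alg:learn} is called with probability at least $1/2$.
Condition on a sequence of partitions for which it is called, say in iteration $k$.

For $j<k$, let $a_j$ be the maximum advantage of an ordering on the arcs deleted in iteration $j$, and put $\sigma_j:=\sum_{i<j}a_i$ for $j\le k$.
Since reversal negates advantages, every ordering $z$ satisfies
\begin{equation}
  |\adv_w(z)-\adv_{w_j}(z)|\le\sigma_j.
  \label{eq:cancel}
\end{equation}
Steps (b) and (c) give $\adv_{w_j}(z_j)\ge a_j$, and therefore $\adv_w(z_j)\ge a_j-\sigma_j$.

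Put $\beta:=\gamma\cdot2^{-J-3}$.
If $a_j-\sigma_j\ge\beta$ for some $j<k$, then the output has advantage at least $\beta$.
Otherwise, $\sigma_{j+1}\le2\sigma_j+\beta$ for all $j<k$, so $\sigma_k\le2^J\beta=\gamma/8$.
In this case, Theorem~\ref{thm:learn} and two applications of \eqref{eq:cancel} show that the ordering $z$ returned by Algorithm~\ref{alg:learn} has
\[
  \E[\adv_w(z)]\ge\adv_w(x^*)-\frac4m-2\sigma_k\ge\frac\gamma4\ge\beta.
\]
Removing the conditioning gives expected advantage at least $\beta/2$.
Finally, $J=2048m^4=O(1/\gamma^4)$.
\end{proof}

\section{Vertex Cover with Pairwise Independence}
\label{sec:vc}

This section is independent of the previous three and has its own notation.
Let $G$ be an unweighted graph on $n$ vertices, let $C^*$ be a fixed minimum vertex cover of size $k^*$, and put $I^*:=V(G)\setminus C^*$.
The label $x_v^*$ is $1$ on $C^*$ and $-1$ on $I^*$.
Halperin's randomized polynomial-time algorithm~\cite{Halperin02} has expected ratio $2-\delta_\Delta$ on graphs of maximum degree at most $\Delta$, where $\delta_\Delta=(2-o(1))\log\log\Delta/\log\Delta$.
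We borrow the neighborhood test and the accounting of~\cite{PS26}, but perform all tests at once, on a subgraph chosen before the advice is read.

\begin{theorem}
\label{thm:vc}
Suppose that the predictions are only pairwise independent.
A randomized polynomial-time algorithm always returns a vertex cover and, as $\varepsilon\to0$, has expected ratio at most
\[
  2-(c-o(1))\frac{\log\log(1/\varepsilon)}{\log(1/\varepsilon)},
\]
where $c=2$ for Partial Predictions and $c=1$ for Noisy Predictions.
\end{theorem}

\begin{proof}
The Nemhauser--Trotter decomposition~\cite{NT75} partitions the vertices, in polynomial time, into sets $U_0,U_{1/2},U_1$ with three properties.
All neighbors of $U_0$ lie in $U_1$, the set $U_1$ can be matched into $U_0$, and every cover of $G[U_{1/2}]$ has size at least $|U_{1/2}|/2$.
It follows that $C^*\cap U_{1/2}$ is a minimum cover of $G[U_{1/2}]$, of size $k^*-|U_1|$.
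After selecting $U_1$ and passing to this subgraph, we may assume $n\le2k^*$.

For partial predictions, let $Y_v$ be $1/\varepsilon$ if $v$ is disclosed to lie in $I^*$ and $0$ otherwise, and put $\sigma^2:=1/\varepsilon$.
For noisy predictions, let $Y_v:=(1-\widetilde x_v/\varepsilon)/2$ and $\sigma^2:=1/\varepsilon^2$.
In both models, $Y_v$ has mean $\mathbf 1_{\{v\in I^*\}}$ and variance at most $\sigma^2$.
Set $\alpha:=1/\log(1/\varepsilon)$ and $\Delta:=\lceil\sigma^2/\alpha^3\rceil$.

Greedily choose an edge-maximal spanning subgraph $F$ of maximum degree at most $\Delta$, and let $B$ be its set of vertices of degree exactly $\Delta$.
By maximality, $G-B$ is a subgraph of $F$.
For $v\in B$, let $a_v$ be the fraction of $N_F(v)$ that lies in $I^*$, and let $\widehat a_v$ be the average of $Y_u$ over $u\in N_F(v)$.
Pairwise independence and Chebyshev's inequality give $\Prb[|\widehat a_v-a_v|>\alpha]\le\alpha$.

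Let $P:=\{v\in B\mid\widehat a_v\le\alpha\}$.
Form a set $S$ by including each vertex $u$ with probability $|N_F(u)\cap P|/\Delta$, and put $t:=\E|S|=\E|P|$.
A vertex of $B\cap I^*$ has $a_v=0$, so it belongs to $P$ with probability at least $1-\alpha$.
A vertex with $a_v>2\alpha$ belongs to $P$ with probability at most $\alpha$.
Therefore,
\[
  |B\cap I^*|\le t+\alpha n,
  \qquad\text{and}\qquad
  \E|S\cap I^*|=\sum_{v\in B}a_v\Prb[v\in P]\le2\alpha n.
\]

Selecting a set $X$ and covering $G-X$ with expected ratio $2-d$ has expected cost at most
\[
  |X|+(2-d)(k^*-|X\cap C^*|)=(2-d)k^*-(1-d)|X\cap C^*|+|X\cap I^*|.
\]
Construct a cover $C_1$ using $X=S$ and a $2$-approximation, and a cover $C_2$ using $X=S\cup B$ and Halperin's algorithm.
The preceding bounds give
\[
  \E|C_1|\le2k^*-t+4\alpha n,
  \qquad\text{and}\qquad
  \E|C_2|\le(2-\delta_\Delta)k^*+\delta_\Delta t+5\alpha n.
\]
Return the smaller cover.
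Its expected size is at most
\[
  \frac{\delta_\Delta\E|C_1|+\E|C_2|}{1+\delta_\Delta}
  \le\Bigl(2-\frac{\delta_\Delta}{1+\delta_\Delta}+10\alpha\Bigr)k^*.
\]
Since $\log\Delta=(1+o(1))\log\sigma^2$ and $\alpha=o(\delta_\Delta)$, this is the claimed bound.
\end{proof}

\section{Conclusion}

Any fixed positive amount of independent advice suffices to beat the random ordering for Maximum Acyclic Subgraph by an absolute constant.
It also yields a constant advantage whenever the optimum has one.
Weaker advice is paid for entirely in running time.
Some such payment is unavoidable: advice with $\varepsilon=n^{-2}$ is within total variation distance $1/n$ of pure noise, so time polynomial in $n$ and $1/\varepsilon$ would beat the ratio $1/2$ with no advice at all.

Our constant is very small, and we have not determined the best ratio.
Can the advantage in Theorem~\ref{thm:gain} be made polynomial in $\gamma$?
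Does pairwise independence suffice for orderings, as it does in Theorem~\ref{thm:vc}?
Finally, our arguments do not decide whether the threshold for Max Cut also jumps at $\varepsilon=0$.

\end{document}
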